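\documentclass[a4paper]{amsart}
\usepackage[top=35mm,bottom=20mm,left=22mm,right=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{rem}{Remark}

\title{A short construction of squared Bessel particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60H10; Secondary 60J60, 60K35}
\keywords{Squared Bessel particle systems, singular drift, strong solutions, Lyapunov functions, negative moments}

\begin{document}

\begin{abstract}
Lenczewska, Ma\l ecki and So\l tysiak recently proved that the signed squared Bessel particle system has a pathwise unique global strong solution for every repulsion parameter $\kappa>0$, every real dimension parameter and every ordered initial point. We give a short proof of this theorem which uses only textbook stochastic calculus. A small additional drift keeps the particles apart, and one Lyapunov function shows that this drift can be removed. No case distinction is made, and collisions at zero need no separate treatment. The proof also bounds time-integrated negative moments of the gaps.
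\end{abstract}

\maketitle

\section{Introduction}

Fix $N\ge2$, $\kappa>0$ and $\delta\in\mathbb R$, and let $B=(B_1,\ldots,B_N)$ be a standard Brownian motion. The squared Bessel particle system is the equation
\begin{equation}\label{eq:system}
dX_i(t)=2\sqrt{|X_i(t)|}\,dB_i(t)+\kappa\Biggl(\delta+\sum_{j\ne i}\frac{|X_i(t)|+|X_j(t)|}{X_i(t)-X_j(t)}\Biggr)dt,\qquad i=1,\ldots,N,
\end{equation}
posed in the closed Weyl chamber
\begin{equation*}
\mathcal C_A=\{x\in\mathbb R^N:x_1\le\cdots\le x_N\}.
\end{equation*}
In the interior $\mathcal C_A^\circ$ the drift is locally Lipschitz, so the difficulty lies at the boundary. For $\kappa<1$ the boundary is reached. Several particles may meet at the origin, where the noise disappears and the interaction has the form $0/0$. Our purpose is to construct the solution without analysing these configurations.

\bigskip

For $\kappa=1$ and $\kappa=2$, nonnegative solutions of \eqref{eq:system} arise as eigenvalues of Wishart and Laguerre processes \cite{Bru,KO}. Graczyk and Ma\l ecki \cite{GM2013,GM2014} developed an existence theory for noncolliding systems, and in \cite{GM2019} they solved the signed equation for $\kappa=1$ and all real $\delta$. Colliding Brownian particles were constructed by C\'epa and L\'epingle \cite{CL}. Jourdain and Kahn \cite{JK} treated nonnegative solutions of \eqref{eq:system} for $\kappa<1$, until two particles vanish together. For general parameters, Ma\l ecki \cite{M} obtained weak solutions of the \emph{indicator equation}, in which an interaction term is replaced by zero when its two particles coincide. He also proved pathwise uniqueness among solutions which spend no time at collisions.

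Existence of such solutions for all parameters and initial points is the main theorem of Lenczewska, Ma\l ecki and So\l tysiak \cite[Theorem~1]{LMS}. Their proof, the only one known to us, starts from the existence and non-explosion theorems of \cite{M}. The first of these rests on invariant polynomial coordinates and an analysis of the faces of the chamber. A local-time argument then locates the resonant values of $\delta$ and the blocks of zeros at which an indicator solution can stick. At such a block the solution is replaced by a continuation assembled from two one-sided systems. Finally, the Yamada--Watanabe principle is applied within the non-sticky class.

\subsection{Solutions and main result}

We use the same notion of solution as \cite{LMS}. A \emph{solution} of \eqref{eq:system} is a continuous adapted process $X$ in $\mathcal C_A$, on a filtered probability space carrying the Brownian motion $B$, with the following almost sure properties. It is \emph{non-sticky}, that is, $X(t)\in\mathcal C_A^\circ$ for Lebesgue-almost every $t$. Every quotient in \eqref{eq:system} is absolutely integrable on bounded time intervals. The integral form of \eqref{eq:system} holds for all $t\ge0$. A solution is \emph{strong} if it is adapted to the augmented filtration of $B$.

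\begin{theorem}[Existence, uniqueness and negative moments]\label{thm:main}
Let $N\ge2$, $\kappa>0$, $\delta\in\mathbb R$ and $x\in\mathcal C_A$. Equation \eqref{eq:system} has a global strong solution $X$ with $X(0)=x$, and pathwise uniqueness holds among all solutions. Moreover, for $0<\theta<\min\{\kappa,1\}$ there is a constant $C=C(N,\kappa,\delta,\theta)$ such that
\begin{equation}\label{eq:moment}
\mathbb E\int_0^T\sum_{i<j}\frac{|X_i(t)|+|X_j(t)|}{(X_j(t)-X_i(t))^{1+\theta}}\,dt\le C(1+|x|+T),\qquad T>0.
\end{equation}
\end{theorem}

The first assertion is \cite[Theorem~1]{LMS}. The estimate \eqref{eq:moment} appears to be new, and it drives the proof. We establish it first for a system with an additional repulsive drift, which is a small multiple of the integrand in \eqref{eq:moment} and prevents collisions. The estimate then does three things. It shows that the additional drift tends to zero, so that the approximations converge by an $\ell^1$ contraction. It makes the interaction terms uniformly integrable, so that no boundary term appears in the limit. Since $|x_i|+|x_j|\ge x_j-x_i$, it also controls $(X_j-X_i)^{-\theta}$, which excludes sticking at zero and elsewhere alike.

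Several ingredients are known, and we reprove them in the form needed here. Lemma~\ref{lem:contraction} is the uniqueness and stability argument of \cite{M} and \cite[Lemmas~3 and~14]{LMS}, with a forcing term added; see also \cite{GM2014}. The logarithm of the Vandermonde product is the classical tool for excluding collisions \cite{RS}. The logarithmic case of Lemma~\ref{lem:gaps}, including the use of convexity of the absolute value, is contained in \cite[Lemma~15]{LMS}, where it serves to study the first collision time. Fournier and Jourdain \cite{FJ} controlled the singular drift of the Keller--Segel system by applying It\^o's formula to fractional powers of distances. Fournier and Tardy \cite{FT} combined this idea with a three-point inequality. Allez and Guionnet \cite{AG} approximated colliding Dyson Brownian motion by separating the particles at collisions, after first excluding multiple collisions. What we add is the extension of the logarithmic inequality to fractional powers for the signed system, and an approximation which preserves it.

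The next section contains the whole proof. The further results of \cite{LMS}, on the indicator equation, collisions and hitting times, are neither used nor reproved.

\section{Construction of solutions}

\subsection{Notation and standard facts}

We write $|y|$ for the Euclidean norm, $\|y\|=\sum_i|y_i|$, and $e_1,\ldots,e_N$ for the standard basis. For $y\in\mathcal C_A^\circ$ and $i<j$, put
\begin{equation}\label{eq:psi}
g_{ij}(y)=y_j-y_i,\qquad
\psi_{ij}(y)=\frac{|y_i|+|y_j|}{y_j-y_i}=1+\frac{2\operatorname{dist}(0,[y_i,y_j])}{y_j-y_i}.
\end{equation}
The last expression shows that $\psi_{ij}\ge1$, and that \emph{the quotient does not increase when the interval $[y_i,y_j]$ is enlarged}. Equation \eqref{eq:system} reads $dX=\sigma(X)\,dB+b(X)\,dt$, where
\begin{equation*}
\sigma(y)=\operatorname{diag}\bigl(2\sqrt{|y_1|},\ldots,2\sqrt{|y_N|}\bigr),\qquad
b=\kappa\delta(1,\ldots,1)+\kappa\sum_{i<j}\psi_{ij}\,(e_j-e_i).
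\end{equation*}
Its generator in $\mathcal C_A^\circ$ is $\mathcal L=2\sum_i|y_i|\partial_{ii}+b\cdot\nabla$.

Besides It\^o calculus, we use two standard facts.
\begin{enumerate}
\item[(F1)] A stochastic differential equation on $\mathbb R^N$ with continuous coefficients of at most linear growth has a global weak solution. If it is also pathwise unique, it has a strong solution \cite[Chapter~IV, Theorems~1.1, 2.3 and~2.4]{IW}.
\item[(F2)] A real continuous semimartingale $D$ with $d\langle D\rangle\le4|D|\,dt$ has zero local time at $0$. Hence $d|D|=\operatorname{sgn}(D)\,dD$, with the convention $\operatorname{sgn}(0)=-1$ \cite[Lemma~IX.3.3 and Theorem~VI.1.2]{RY}.
\end{enumerate}
Suppose that $dX=\sigma(X)\,dB+\alpha\,dt$ and $dY=\sigma(Y)\,dB+\beta\,dt$, with progressively measurable and locally integrable $\alpha,\beta$. Since $(\sqrt{|u|}-\sqrt{|v|})^2\le|u-v|$, fact (F2) applies to each $X_i-Y_i$. With $s_i=\operatorname{sgn}(X_i-Y_i)$, it gives
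\begin{equation}\label{eq:tanaka}
d\|X-Y\|=dM+s\cdot(\alpha-\beta)\,dt,\qquad d\langle M\rangle\le4\|X-Y\|\,dt,
\end{equation}
where $M$ is a continuous local martingale started from zero.

\subsection{Contraction}

The first lemma will give both uniqueness and convergence of the approximations.

\begin{lemma}[Contraction with forcing]\label{lem:contraction}
Let $X,Y$ be non-sticky continuous adapted processes in $\mathcal C_A$, with deterministic initial points, such that
\begin{equation*}
dX=\sigma(X)\,dB+(b(X)+f)\,dt,\qquad dY=\sigma(Y)\,dB+(b(Y)+h)\,dt.
\end{equation*}
Here $f,h$ are progressively measurable, and $b(X),b(Y),f,h$ are locally integrable. Then, for $r,T>0$,
\begin{equation*}
r\,\mathbb P\Bigl(\sup_{t\le T}\|X(t)-Y(t)\|\ge r\Bigr)\le\|X(0)-Y(0)\|+\mathbb E\int_0^T\|f(t)-h(t)\|\,dt.
\end{equation*}
\end{lemma}

\begin{proof}
At almost every time both processes lie in $\mathcal C_A^\circ$, and then
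\begin{equation*}
s\cdot\bigl(b(X)-b(Y)\bigr)=\kappa\sum_{i<j}(s_j-s_i)\bigl(\psi_{ij}(X)-\psi_{ij}(Y)\bigr)\le0.
\end{equation*}
Indeed, $s_j>s_i$ implies $[Y_i,Y_j]\subset[X_i,X_j]$, and $s_j<s_i$ implies the reverse inclusion. Thus the drift in \eqref{eq:tanaka} is at most $\|f-h\|$. Stop at the minimum of $T$ and the first time when $\|X-Y\|\ge r$. The stopped process $M$ has bounded quadratic variation, so it is a martingale. Taking expectations proves the claim.
\end{proof}

\subsection{Fractional powers of the gaps}

Define on $\mathcal C_A^\circ$
\begin{equation*}
V_\theta=\sum_{i<j}\frac{g_{ij}^{1-\theta}}{1-\theta}\quad(0<\theta<1),\qquad
V_1=\sum_{i<j}\log g_{ij},\qquad
H_\theta=\sum_{i<j}\psi_{ij}\,g_{ij}^{-\theta}\quad(0<\theta\le1).
\end{equation*}
The integrand in \eqref{eq:moment} is $H_\theta(X(t))$. The next lemma says that $V_\theta$ has at least the drift it would have if each pair of particles were alone.

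\begin{lemma}[Drift of the gap functions]\label{lem:gaps}
For $0<\theta\le1$, we have $\mathcal LV_\theta\ge2(\kappa-\theta)H_\theta$ on $\mathcal C_A^\circ$.
\end{lemma}

\begin{proof}
We have $\nabla V_\theta=\sum_{i<j}g_{ij}^{-\theta}(e_j-e_i)$, so the second-order part of $\mathcal LV_\theta$ equals
\begin{equation*}
-2\theta\sum_{i<j}(|y_i|+|y_j|)\,g_{ij}^{-1-\theta}=-2\theta H_\theta.
\end{equation*}
The constant part of $b$ is orthogonal to $\nabla V_\theta$. Expand the rest of $b\cdot\nabla V_\theta$ as a double sum over pairs of indices. Equal pairs give $2\kappa H_\theta$, and disjoint pairs give zero. The remaining terms are grouped by triples $i<j<k$. With $u=g_{ij}$, $v=g_{jk}$ and $w=u+v$, one triple contributes $\kappa Q$, where
\begin{equation*}
Q=\frac{\psi_{ik}-\psi_{jk}}{u^\theta}+\frac{\psi_{ik}-\psi_{ij}}{v^\theta}+\frac{\psi_{ij}+\psi_{jk}}{w^\theta}.
\end{equation*}
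It suffices to show that $Q\ge0$. The first two numerators are nonpositive by \eqref{eq:psi}. Also $w^{\theta-1}u^{-\theta}\le u^{-1}$ and $w^{\theta-1}v^{-\theta}\le v^{-1}$. Therefore
\begin{align*}
w^{\theta-1}Q&\ge\frac{\psi_{ik}-\psi_{jk}}{u}+\frac{\psi_{ik}-\psi_{ij}}{v}+\frac{\psi_{ij}+\psi_{jk}}{w}\\
&=\frac{w^2\psi_{ik}-u^2\psi_{ij}-v^2\psi_{jk}}{uvw}
=\frac{v|y_i|+u|y_k|-w|y_j|}{uvw}.
\end{align*}
The last numerator is nonnegative because $wy_j=vy_i+uy_k$.
\end{proof}

\subsection{Noncolliding approximations}

From now on, fix $x\in\mathcal C_A$ and $0<\theta<\min\{\kappa,1\}$. Write $H=H_\theta$ and $\rho=(1,2,\ldots,N)$. Motion in the direction $\rho$ widens every gap, since $\rho\cdot\nabla g_{ij}=j-i\ge1$. We consider
\begin{equation}\label{eq:approx}
dX^\varepsilon=\sigma(X^\varepsilon)\,dB+\bigl(b(X^\varepsilon)+2\varepsilon^\theta H(X^\varepsilon)\rho\bigr)\,dt,\qquad X^\varepsilon(0)=x+\varepsilon\rho\in\mathcal C_A^\circ,
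\end{equation}
where $\varepsilon\in(0,1)$ is always so small that
\begin{equation}\label{eq:small}
2\varepsilon^\theta(1+|\rho|)\le\kappa-\theta.
\end{equation}

\begin{proposition}[Uniform estimate]\label{prop:approx}
Equation \eqref{eq:approx} has a global strong solution which stays in $\mathcal C_A^\circ$. For a constant $C=C(N,\kappa,\delta,\theta)$, independent of $\varepsilon$,
\begin{equation}\label{eq:uniform}
\mathbb E\int_0^TH(X^\varepsilon(t))\,dt\le C(1+|x|+T),\qquad T>0.
\end{equation}
\end{proposition}

\begin{proof}
Put $R(y)=\sqrt{1+|y|^2}$. Since $V_\theta$ grows sublinearly, $c=\sup_{\mathcal C_A^\circ}(2V_\theta-R)$ is finite. Our Lyapunov function is
\begin{equation*}
U=c+R-V_\theta-\varepsilon V_1.
\end{equation*}
From $\varepsilon V_1\le V_\theta$ we get $U\ge c+R-2V_\theta\ge0$, and $U(y)\to\infty$ as $|y|\to\infty$. The logarithms make $U$ tend to infinity at every boundary point as well. Hence the sets $\{U\le n\}$ are compact subsets of $\mathcal C_A^\circ$. All gaps of $x+\varepsilon\rho$ are at least $\varepsilon$, and $\varepsilon\log(1/\varepsilon)\le1$, so
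\begin{equation}\label{eq:initial}
U(x+\varepsilon\rho)\le c+1+|x|+|\rho|+N^2.
\end{equation}

The generator of \eqref{eq:approx} is $\mathcal L_\varepsilon=\mathcal L+2\varepsilon^\theta H\,\rho\cdot\nabla$. We apply it to the three nonconstant terms of $U$. First, $\nabla R=y/R$, $\partial_{ii}R\le1/R$ and $y\cdot b(y)=\kappa\delta\sum_iy_i+\kappa(N-1)\|y\|$. Thus
\begin{equation*}
\mathcal L_\varepsilon R\le K+2\varepsilon^\theta|\rho|H,\qquad K=\sqrt N\bigl(2+\kappa|\delta|+\kappa(N-1)\bigr).
\end{equation*}
Second, Lemma~\ref{lem:gaps} and $\rho\cdot\nabla V_\theta\ge0$ give
\begin{equation*}
-\mathcal L_\varepsilon V_\theta\le-2(\kappa-\theta)H.
\end{equation*}
Third, the same lemma gives $\mathcal LV_1\ge-2H_1$, while $H\,\rho\cdot\nabla V_1\ge\sum_{i<j}\psi_{ij}g_{ij}^{-1-\theta}$. With $z_{ij}=\varepsilon/g_{ij}$, this yields
\begin{equation*}
-\varepsilon\mathcal L_\varepsilon V_1\le2\sum_{i<j}\psi_{ij}\,z_{ij}(1-z_{ij}^\theta)\le2\sum_{i<j}\psi_{ij}\,z_{ij}^\theta=2\varepsilon^\theta H.
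\end{equation*}
Here we used that $z(1-z^\theta)$ is at most $z\le z^\theta$ for $0<z\le1$, and is negative for $z>1$. By \eqref{eq:small}, the three bounds add up to
\begin{equation}\label{eq:lyapunov}
\mathcal L_\varepsilon U\le K-(\kappa-\theta)H.
\end{equation}

The rest is the usual localization. The drift in \eqref{eq:approx} is locally Lipschitz in $\mathcal C_A^\circ$. For an integer $n>U(x+\varepsilon\rho)$, replace it by a bounded Lipschitz function on $\mathbb R^N$ which agrees with it on $\{U\le n\}$. By \eqref{eq:tanaka} and Gronwall's lemma, the modified equation is pathwise unique, also up to any stopping time. By (F1), it has a strong solution. Let $\tau_n$ be the exit time of this solution from $\{U<n\}$. By uniqueness, the solutions with indices $n$ and $n+1$ agree up to $\tau_n$. They therefore define a strong solution $X^\varepsilon$ of \eqref{eq:approx} in $\mathcal C_A^\circ$ on $[0,\lim_n\tau_n)$. It\^o's formula, \eqref{eq:lyapunov} and $U\ge0$ give
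\begin{equation*}
n\,\mathbb P(\tau_n\le T)+(\kappa-\theta)\,\mathbb E\int_0^{T\wedge\tau_n}H(X^\varepsilon(t))\,dt\le U(x+\varepsilon\rho)+KT.
\end{equation*}
Let $n\to\infty$. The first term shows that $\tau_n\uparrow\infty$ almost surely. The second term and \eqref{eq:initial} then give \eqref{eq:uniform}.
\end{proof}

\subsection{Passage to the limit}

It remains to remove the additional drift.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pathwise uniqueness is Lemma~\ref{lem:contraction} with $f=h=0$.

For existence, drive all the processes $X^\varepsilon$ by the given Brownian motion $B$. Lemma~\ref{lem:contraction} and \eqref{eq:uniform} give
\begin{equation*}
r\,\mathbb P\Bigl(\sup_{t\le T}\|X^\varepsilon(t)-X^{\varepsilon'}(t)\|\ge r\Bigr)\le\|\rho\|\bigl(\varepsilon+4C(1+|x|+T)\varepsilon^\theta\bigr),\qquad0<\varepsilon'<\varepsilon.
\end{equation*}
Thus, as $\varepsilon\downarrow0$, the processes $X^\varepsilon$ converge in probability, uniformly on compact time intervals. The limit $X$ is continuous, takes values in $\mathcal C_A$, starts from $x$, and is adapted to the augmented filtration of $B$. We let $\varepsilon\downarrow0$ along a sequence for which the convergence is almost sure.

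Set $H=\infty$ on $\mathcal C_A\setminus\mathcal C_A^\circ$. Since $\psi_{ij}\ge1$, we have $H\ge\sum_{i<j}g_{ij}^{-\theta}$, so $H:\mathcal C_A\to[0,\infty]$ is continuous. By Fatou's lemma, \eqref{eq:uniform} holds for $X$. Consequently $X$ is non-sticky and satisfies \eqref{eq:moment}.

For $\eta>0$, the function $\psi_{ij}^{(\eta)}(y)=(|y_i|+|y_j|)/\max\{y_j-y_i,\eta\}$ is continuous on $\mathcal C_A$, and
\begin{equation*}
0\le\psi_{ij}-\psi_{ij}^{(\eta)}\le\psi_{ij}\mathbf 1_{\{g_{ij}<\eta\}}\le\eta^\theta H\qquad\text{on }\mathcal C_A^\circ.
\end{equation*}
Hence $\psi_{ij}(X)$ is locally integrable, and
\begin{equation*}
\int_0^T|\psi_{ij}(X^\varepsilon)-\psi_{ij}(X)|\,dt\le\int_0^T\bigl|\psi_{ij}^{(\eta)}(X^\varepsilon)-\psi_{ij}^{(\eta)}(X)\bigr|\,dt+\eta^\theta\int_0^T\bigl(H(X^\varepsilon)+H(X)\bigr)\,dt.
\end{equation*}
For fixed $\eta$, the first term on the right tends to zero almost surely. The second has expectation at most $2C(1+|x|+T)\eta^\theta$. As $\eta$ is arbitrary, $\int_0^T\|b(X^\varepsilon)-b(X)\|\,dt\to0$ in probability.

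The stochastic integrals in \eqref{eq:approx} also converge in probability, because each coordinate of $\int(\sigma(X^\varepsilon)-\sigma(X))\,dB$ has quadratic variation at most $4\int_0^T\|X^\varepsilon-X\|\,dt$ at time $T$. Finally, $2\varepsilon^\theta\int_0^TH(X^\varepsilon)\,dt\to0$ in $L^1$ by \eqref{eq:uniform}. Passing to the limit in \eqref{eq:approx}, we obtain
\begin{equation*}
X(t)=x+\int_0^t\sigma(X)\,dB+\int_0^tb(X)\,ds
\end{equation*}
almost surely for each $t$, and then for all $t$ simultaneously by continuity. Thus $X$ is a global strong solution of \eqref{eq:system}.
\end{proof}

\begin{rem}[Why resonance does not appear]
The sticky solutions in \cite{GM2019,LMS} use the value zero which the indicator equation assigns to an interaction at a collision. Inside the chamber, every $\psi_{ij}$ is at least one. Our approximations never leave the interior, and their limit retains this repulsion through \eqref{eq:moment}. The parameter $\delta$ enters the estimates only through the constant $K$.
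\end{rem}

\begin{rem}[The range of exponents]
For $\kappa\le1$, the condition $\theta<\kappa$ in \eqref{eq:moment} cannot be relaxed. Take $N=2$, $\delta=0$ and $x=0$. As observed in \cite{LMS}, the solution is then $(-Z_1,Z_2)$, where $Z_1,Z_2$ are independent squared Bessel processes of dimension $\kappa$. At a time $t>0$ the gap $Z_1(t)+Z_2(t)$ has a gamma law with shape parameter $\kappa$, and its moment of order $-\theta$ is infinite for $\theta\ge\kappa$.
\end{rem}

\end{document}
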